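\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SLt}{\widetilde{\operatorname{SL}}_2(\R)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
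\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unitary Dilations and $C^*$-Envelopes for Lie Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Lie semigroups of matrices for which the dilation theorem of Sz.-Nagy and And\^o holds. Let $S$ be such a semigroup, $G$ the Lie group it generates, and $H$ its group of units. Every strongly continuous contractive representation of $S$ has a unitary dilation if and only if $\dim G/H\leq 2$ and $S/H$ is simply connected. These are also exactly the semigroups for which the $C^*$-envelope of every contractive semicrossed product is the full crossed product by a covering group of $G$. No commutativity, amenability or Ore condition is assumed. In particular, the totally nonnegative matrices in $\SL_n(\R)$, $n\geq2$, have the dilation property precisely when $n=2$.
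\end{abstract}

\maketitle

\section{Introduction}

Dilation theory begins with the theorem of Sz.-Nagy that a contraction, or a one-parameter semigroup of contractions, is the compression of a unitary one \cite{SzNF}. And\^o proved the same for two commuting contractions \cite{Ando}, and S\l oci\'nski and Ptak for two commuting one-parameter semigroups \cite{Slocinski, Ptak}. Parrott showed that three commuting contractions need not dilate \cite{Parrott}. This leads to a basic question: for which semigroups $S$ can every contractive representation $T$ be written as
\[T(s)=P_\cH U(s)\big|_\cH\]
with $U$ a unitary representation? Op\v{e}la answered it for contractions that commute according to a graph \cite{Opela}. A survey can be found in \cite{Shalit}.

The question has an operator algebraic form. An action $\alpha$ of $S$ on a $C^*$-algebra $\cA$ gives a non-self-adjoint semicrossed product, universal for the relation
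\[T(s)\pi(a)=\pi(\alpha_s(a))T(s),\]
and a dilation theorem identifies its $C^*$-envelope with a crossed product. For discrete abelian semigroups this is developed in \cite{DFK}. B.~Li \cite{Li} obtained such an identification for isometric $T$ and a large class of endomorphic actions. Beyond abelian semigroups, isometric representations can be handled by direct limits under an Ore condition \cite{Laca}. There are also general results for representations modelled on the Fock representation \cite{Sehnem, Chakraborty}. Neither approach applies to arbitrary contractive representations.

This paper takes up the question behind \cite{Li} for contractive representations of Lie semigroups, which are the closed subsemigroups of Lie groups generated by one-parameter semigroups \cite{HN}. They include convex cones, semigroups in the Heisenberg and $ax+b$ groups, and the totally nonnegative matrices. Criteria for an individual continuous representation to dilate are given in \cite{SV, Dahya}. We classify the semigroups for which all of them do. Let $S$ be a Lie semigroup generating a matrix group $G$, and let $H=S\cap S^{-1}$. Our main result (Theorem \ref{thm.main}) says that every contractive representation of $S$ has a unitary dilation if and only if
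\[\dim G/H\leq 2\quad\text{and}\quad S/H\text{ is simply connected}.\]
In that case $C^*_{env}(\cA\rtimes_\alpha S)=\cA\rtimes_\alpha G_S$ for every action $\alpha$ of $G$, where $G_S$ is a covering group of $G$. Otherwise, even isometric dilations fail. The theorem holds whenever the Levi subgroups of $G$ have finite centre. For other Lie groups we prove only that $\dim G/H\leq2$ is necessary.

The hardest case is the semigroup of nonnegative matrices in $\SL_2(\R)$. It is not Ore and it generates a non-amenable group, so that neither direct limits nor invariant means produce the dilation. We pass instead to the dual inequality, and show that the quantity which ought to be positive is spread over the plane by a canonical family of measures (Proposition \ref{prop.energy}). Once it has been localized in this way, only the amenability of the point stabilizers is needed, together with the Haagerup property (Lemma \ref{lm.average}). The duality goes back to Rudin \cite{Rudin}, and averaging over an amenable group is used in the same manner in \cite{BT}. The projections in Proposition \ref{prop.energy} are modelled on the scattering subspaces that give Agler decompositions on the bidisk \cite{BSV, Bickel}. Its locality parallels Kummert's finite dimensional realizations \cite{Knese}.

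Section \ref{sec.lie} describes the Lie semigroups with $\dim G/H\leq2$. Section \ref{sec.rep} relates dilations to the $C^*$-envelope. In Section \ref{sec.obs} we construct representations that do not dilate. The dilation theorem is proved in Section \ref{sec.main}, and examples are given in Section \ref{sec.ex}.

\section{Lie Semigroups}\label{sec.lie}

Let $G$ be a connected Lie group with Lie algebra $\fg$, and let $S\subset G$ be a closed submonoid with group of units $H=S\cap S^{-1}$. The set
\[W=\{X\in\fg:\exp(tX)\in S\text{ for all }t\geq0\}\]
is a closed convex cone, invariant under $\operatorname{Ad}(H)$, and $W\cap -W$ is the Lie algebra $\fh$ of $H$.

\begin{definition}
We call $S$ a \emph{Lie semigroup in $G$} if $\exp W$ generates a dense subsemigroup of $S$, and $W$ generates $\fg$ as a Lie algebra.
\end{definition}

\textbf{From now on, $S$ is a Lie semigroup in $G$.} The identity $e$ then lies in the closure of the interior $S^\circ$ \cite{HR}. Hence $S^\circ$ is dense in $S$, and $S$ generates $G$. The rule $gsH\leq gH$, for $s\in S$, defines a closed $G$-invariant partial order on $G/H$. We say that $S$ \emph{lifts} to a connected covering group $G'$ of $G$ if a closed submonoid of $G'$ is mapped homeomorphically onto $S$. We denote that submonoid by $S$ as well.

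The plane $\R^2$ is ordered coordinatewise, and its coordinates are called $u$ and $v$. We write $[x,y]=\{z:x\leq z\leq y\}$. A set is \emph{order convex} if it contains $[x,y]$ whenever it contains $x$ and $y$.

\begin{example}\label{ex.sl2}
The universal cover $\SLt$ acts faithfully on $\R$, the universal cover of the projective line $\R/\pi\Z$. It permutes transitively the intervals $(\theta_1,\theta_2)$ of length less than $\pi$. In the coordinates $u=-\theta_1$, $v=\theta_2$, these intervals form the strip
\[O=\{(u,v):0<u+v<\pi\},\]
and inclusion becomes the order of $\R^2$. The centre is generated by the translation by $(-\pi,\pi)$. For $o=(0,\pi/2)$, the semigroup $\{g:go\leq o\}$ is a lift of the semigroup $\SL_2^+$ of nonnegative matrices in $\SL_2(\R)$.
\end{example}

\begin{definition}\label{df.planar}
The pair $(G,S)$ is \emph{planar} if $G$ acts smoothly on $\R^2$, by increasing maps in each coordinate separately, so that $S=\{g:go\leq o\}$ for some point $o$, and one of the following holds for $O=Go$.
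\begin{enumerate}
\item[(A)] The action is affine. The orbit $O$ is a point, a horizontal line, or the preimage of an open interval under a linear functional.
\item[(P)] The action is that of Example \ref{ex.sl2}, composed with a surjection $G\to\SLt$, and $O$ is the strip.
\end{enumerate}
\end{definition}

In either case $O$ is convex, and comparable points of $O$ are joined in $O$ by a \emph{staircase}, that is, a monotone path made of horizontal and vertical segments. Moreover $O$ is order convex, except in case (A) when the coefficients of the functional have opposite signs. In that situation $O$ is a sublattice of $\R^2$. If $(G,S)$ is planar, so is $(G,S^{-1})$. To see this, reverse both axes in case (A), and use the equivariant order reversing map $(u,v)\mapsto(-v,\pi-u)$ in case (P).

\begin{proposition}\label{prop.structure}
Suppose that the Levi subgroups of $G$ have finite centre and that $d=\dim G/H\leq2$. Then one of the following holds.
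\begin{enumerate}
\item $S/H$ is simply connected, and $S$ lifts to a covering group $G_S$ for which $(G_S,S)$ is planar.
\item $S/H$ is not simply connected, and $G/H$ is a cylinder $\R^2/\Z w$ with the quotient order, where $u(w)v(w)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d=0$ then $S=G$, so assume $d\geq1$. Let $q:\widetilde G\to G$ be the universal cover and $Z=\ker q$.

\textbf{Claim 1}. There is an action of $\widetilde G$ of type (A) or (P) for which $W$ consists of those $X$ whose vector field at $o$ has nonpositive coordinates.

\textit{Proof of Claim 1}. The space $W-W$ is $\operatorname{ad}\fh$-invariant. If it were $\fh$ or of the form $\fh+\R X$, it would be a subalgebra. Since $W$ generates $\fg$, it follows that $W-W=\fg$. Thus $W$ is the intersection of $d$ closed half-spaces whose boundaries $\fb_i$ intersect in $\fh$. The identity component $H_0$ of $H$ preserves each $\fb_i$, and $\dim\fb_i/\fh\leq1$, so each $\fb_i$ is a subalgebra.

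By Lie's theorem on subalgebras of codimension one \cite{Hofmann}, $\fb_i$ is an isotropy algebra for a transitive action of $\widetilde G$ on $\R$. Its image is the translation group, the group of increasing affine maps, or $\SLt$. Let $\rho_i$ be the corresponding homomorphism of Lie algebras. Orient the lines so that $W$ points downwards at the base points, and take the product action. If $d=1$, act trivially on the second coordinate.

Suppose that the action is affine. If $d=1$ then $O$ is a horizontal line. If $d=2$ then $O$ is open, and the image of $\fg$ contains a nonzero translation. Indeed, its commutators are translations, and if it is abelian then both $\rho_i(\fg)$ consist of translations. So $O$ is a connected open union of parallel lines, and (A) holds.

Suppose instead that, say, $\rho_1(\fg)=\mathfrak{sl}_2(\R)$. Choose a simple ideal $\mathfrak s$ of a Levi subalgebra on which $\rho_1$ is bijective. A nonzero elliptic $X\in\mathfrak s$ is not in $\fb_1$, and $\exp(\R X)$ is a circle in $G$ by the hypothesis on the centre. If $X\in W$, this circle lies in $S$, which gives $X\in\fh\subset\fb_1$. So $W$ contains no such $X$. This forces $d=2$ and $\rho_2(\mathfrak s)\neq0$. Then $\rho_1$ and $\rho_2$ have the same kernel, namely the sum of the radical and the other simple ideals. Modulo this kernel, $\fb_1$ and $\fb_2$ are the upper and lower triangular matrices in some basis. Hence $W$ is defined by prescribing the signs of the two off-diagonal entries. The signs agree because there are no elliptic elements. After conjugating by $\operatorname{diag}(1,-1)$ if necessary, (P) holds.

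\textbf{Claim 2}. The semigroup $\widetilde S=\{g\in\widetilde G:go\leq o\}$ is generated by $\exp W$.

\textit{Proof of Claim 2}. Flow lines on $\R$ are monotone, so $\exp W\subset\widetilde S$. Since $O$ is simply connected, the stabilizer $\widetilde H$ of $o$ is connected, and hence generated by $\exp\fh$. So the condition that $g^{-1}h$ lie in the semigroup generated by $\exp W$ defines a transitive relation between the points $go$ and $ho$. By Claim 1, each point is related to all nearby points below it on its horizontal and vertical lines in $O$, and the nearby points above it on these lines are related to it. By compactness, the relation holds along every descending staircase, which proves the claim.

It follows that $S$ is the closure of $q(\widetilde S)$. Moreover $O\to G/H_0$ is a covering, whose deck group $\bar Z$ is the image of $Z$. If $z\in Z$ and $zo\leq o$, write $z=\exp X_1\cdots\exp X_n$ with $X_j\in W$. Since $q(z)=e$, each $q(\exp tX_j)$ with $0\leq t\leq1$ is invertible in $S$. So $X_j\in\fh$ and $zo=o$. In case (A), central elements act by translations. Hence $\bar Z$ is a discrete group of translations with no nonzero element $\leq0$. It is therefore trivial, or equal to $\Z w$ with $u(w)v(w)<0$.

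Put $D=\{x\in O:x\leq o\}$. If $\bar Z$ is trivial, or in case (P), the $\bar Z$-translates of $D$ are disjoint and locally finite. Then $q(\widetilde S)$ is closed, $S$ lifts to $G_S=\widetilde G/(Z\cap\widetilde H)$, and $S/H\cong D$ is convex. This is (1).

In the remaining case $\widetilde G$ commutes with translation by $w$, so it acts by translations and $O=\R^2$. Take $o=0$. The set $D+\Z w$ is closed, so it is the preimage of $S/H_0$. Let $\ell$ be a linear functional with positive coefficients and $\ell(w)=0$. Then $\ell<0$ on $(D+\Z w)\setminus\Z w$, which gives $H=H_0$. For large $r$, the set $S/H$ contains the circle $\{\ell=-r\}$, which is not contractible in $G/H$. This is (2).
\end{proof}

\section{Representations and the $C^*$-Envelope}\label{sec.rep}

Let $\alpha$ be a point-norm continuous action of $G$ on a $C^*$-algebra $\cA$.

\begin{definition}
A \emph{contractive covariant representation} of $(\cA,S,\alpha)$ on $\cH$ is a pair $(\pi,T)$ such that
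\begin{enumerate}
\item $\pi$ is a nondegenerate $*$-representation of $\cA$;
\item $T$ is a strongly continuous representation of $S$ by contractions, with $T(e)=I$;
\item $T(s)\pi(a)=\pi(\alpha_s(a))T(s)$ for $s\in S$ and $a\in\cA$.
\end{enumerate}
It is \emph{isometric} or \emph{unitary} if every $T(s)$ is. A \emph{dilation} of $(\pi,T)$ is another such pair $(\rho,V)$ on $\cK\supset\cH$, with $\rho(a)|_\cH=\pi(a)$ and $P_\cH V(s)|_\cH=T(s)$. When $\cA=\mathbb C$ we speak of contractive representations of $S$.
\end{definition}

The \emph{semicrossed product} $\cA\rtimes_\alpha S$ is the completion of the subalgebra $L^1(S,\cA)$ of $L^1(G,\cA)$ in the supremum of the matrix norms given by the integrated forms $f\mapsto\int\pi(f(s))T(s)\,ds$.

\begin{lemma}\label{lm.cont}
Let $T$ be a unital homomorphism from $S$ to the contractions on $\cH$, and let $\xi\in\cH$. If $\langle T(s)\xi,\xi\rangle$ is continuous at $e$, then $T(s)\xi$ is continuous on $S$.
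\end{lemma}

\begin{proof}
We have $\|T(t)\xi-\xi\|^2\leq2\|\xi\|^2-2\re\langle T(t)\xi,\xi\rangle\to0$ as $t\to e$. Let $s_n\to s$, and take $t\in S^\circ$ close to $e$. For large $n$, the element $t_n=s^{-1}s_nt$ is in $S$ and close to $e$. Since $s_nt=st_n$,
\[\|T(s_n)\xi-T(s)\xi\|\leq\|T(t)\xi-\xi\|+\|T(t_n)\xi-\xi\|.\qedhere\]
\end{proof}

In particular, $\pi$ and $s^{-1}\mapsto T(s)^*$ form a contractive covariant representation of $(\cA,S^{-1},\alpha)$.

\begin{proposition}\label{prop.envelope}
Suppose that $S$ lifts to $G'$, and let $\cA\rtimes_\alpha G'$ be the full crossed product. The following are equivalent:
\begin{enumerate}
\item Every contractive covariant representation of $(\cA,S,\alpha)$ dilates to the restriction of a unitary covariant representation of $(\cA,G',\alpha)$.
\item The canonical map $\cA\rtimes_\alpha S\to\cA\rtimes_\alpha G'$ is completely isometric.
\end{enumerate}
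In that case $C^*_{env}(\cA\rtimes_\alpha S)=\cA\rtimes_\alpha G'$.
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Suppose that $\cA\rtimes_\alpha S$ maps completely isometrically into a quotient $B$ of $\cA\rtimes_\alpha G'$, and let $(\pi,T)$ be contractive covariant. By Arveson's dilation theorem \cite{Arveson}, applied to the unitizations \cite[Section 2.1]{BLM}, the integrated form of $(\pi,T)$ equals $V^*(\rho\times U)(\cdot)V$. Here $V$ is a contraction and $\rho\times U$ is a nondegenerate representation of $B$. Since $S^\circ$ is dense in $S$, we get $\pi(a)T(s)=V^*\rho(a)U(s)V$ for all $a$ and $s$. By nondegeneracy $T(s)=V^*U(s)V$. So $V$ is an isometry, and it intertwines the $*$-representations $\pi$ and $\rho$. Taking $B=\cA\rtimes_\alpha G'$ shows that (2) implies (1).

If $T$ is the restriction of a unitary representation of $G'$, then $V$ intertwines it with $U$ on $S$, hence on $G'$. So every representation of $\cA\rtimes_\alpha G'$ factors through $B$, and no proper quotient is completely isometric on $\cA\rtimes_\alpha S$.

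It remains to see that the $C^*$-subalgebra $B_0$ generated by $L^1(S,\cA)$ is everything. The algebra $L^1(S,\cA)$ contains a bounded approximate identity of the crossed product, and is invariant under left and right multiplication by $S$. Hence $B_0$ is invariant under left multiplication by $S$ and, by taking adjoints, by $S^{-1}$. It therefore contains $L^1(gS,\cA)$ for all $g\in G'$, and these sets span a dense subspace.
\end{proof}

\section{An Obstruction to Dilation}\label{sec.obs}

The counterexamples of \cite{Parrott, DPP, Opela} rest on a cycle along which isometries cannot be matched. The next result is a continuous form of this idea.

\begin{proposition}\label{prop.circle}
Suppose that $G/H$ contains an embedded circle $\Sigma$ that has an upper bound, and no two distinct points of which are comparable. Then some contractive representation of $S$ has no isometric dilation.
\end{proposition}

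\begin{proof}
Let $C_n$ be compact neighbourhoods decreasing to $\Sigma$, and let $E_n$ be the set of points lying between two points of $C_n$. Each $E_n$ is closed and order convex.

We claim that $E_n\subset\overline{U}$ for large $n$, whenever $U\supset\Sigma$ is open and relatively compact. Otherwise, along a subsequence, there are $x_n\leq y_n\leq x_n'$ with $x_n,x_n'\in C_n\subset U$ and $y_n\notin\overline U$. Since $\exp W$ generates a dense subsemigroup, $y_n$ is a limit of endpoints of decreasing paths from $x_n'$. These paths cross the compact set $\partial U$, so some $w_n\in\partial U$ satisfies $y_n\leq w_n\leq x'_n$. In the limit $x\leq w\leq x'$, with $x,x'\in\Sigma$ and $w\in\partial U$. Then $x=x'=w$, a contradiction.

Extend a homeomorphism $\theta:\Sigma\to\mathbb T$ to a continuous $\mathbb T$-valued function near $\Sigma$. By the claim and compactness, we can choose $E=E_n$ so that $\theta$ is defined on $E$, and $|\theta(x)-\theta(y)|<1$ for comparable $x,y\in E$. For such points let $c(x,y)$ be the principal square root of $\theta(x)/\theta(y)$. Then $c(x,y)c(y,z)=c(x,z)$ when $z\leq y\leq x$.

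Let $\cH=L^2(\{g:gH\in E\})$ for a right Haar measure, and put
\[(T(s)\xi)(g)=c(gH,gsH)\,\xi(gs),\]
with the value $0$ if $gsH\notin E$. Since $E$ is order convex, $T$ is multiplicative. It is contractive, and it is strongly continuous by the continuity of $c$ and of translations.

Choose points $x_0,x_2,\dots,x_{2m}=x_0$ going once around $\Sigma$ in small steps. Since $e$ is in the closure of $S^\circ$, consecutive points have a common lower bound $x_{2j+1}$ in the interior of $E$. Write $x_j=g_jH$, with $g_{2m}=g_0$. Choose continuous square roots $b_j$ of $\theta$ near $x_j$, so that $b_j(x_j)/b_{j+1}(x_{j+1})=c(x_j,x_{j+1})$. As $\theta$ winds once, $b_{2m}=-b_0$. Fix a nonzero $\eta\in C_c(G)$ supported very near $e$, and let
\[\xi_j(g)=b_j(gH)\,\eta(gg_j^{-1}).\]
These vectors have equal norms, and $\xi_{2m}=-\xi_0$. If $k$ is odd and $j=k\pm1$, then $T(g_j^{-1}g_k)\xi_k=\xi_j$.

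Suppose that $V$ is an isometric dilation. Equality of the norms gives $V(g_j^{-1}g_k)\xi_k=\xi_j$. If $gH$ is an upper bound of $\Sigma$, it follows that $V(g^{-1}g_j)\xi_j$ does not depend on $j$. Comparing $j=0$ with $j=2m$ gives $\xi_0=0$, which is false.
\end{proof}

\begin{corollary}\label{cor.negative}
If $\dim G/H\geq3$, or if $G/H$ is a cylinder as in Proposition \ref{prop.structure}(2), then some contractive representation of $S$ has no isometric dilation.
\end{corollary}

\begin{proof}
On the cylinder, take $\Sigma=\R w/\Z w$. Now let $\dim G/H\geq3$, and write $\fg=\fh\oplus\mathfrak m$ as vector spaces. The closed convex cone $W\cap\mathfrak m$ contains no line, so there is a two-dimensional subspace $\mathfrak p\subset\mathfrak m$ with $\mathfrak p\cap W=\{0\}$.

Suppose that $\exp(Y_n)H\leq\exp(X_n)H$, where $X_n\neq Y_n$ tend to $0$ in $\mathfrak p$. Write $\exp(-X_n)\exp(Y_n)H=\exp(Z_n)H$, with $Z_n\to0$ in $\mathfrak m$. Then $\exp Z_n\in S$, and $Z_n=Y_n-X_n+o(\|Y_n-X_n\|)$. A limit point $Z$ of $Z_n/\|Z_n\|$ is thus a unit vector in $\mathfrak p$. For $t\geq0$, the element $\exp(tZ)$ is a limit of powers of $\exp Z_n$. So $Z\in W$, a contradiction.

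Hence a small circle in $\mathfrak p$ maps to a circle of pairwise incomparable points. For a fixed $s\in S^\circ$, it is bounded above by $s^{-1}H$ once it is small enough.
\end{proof}

\section{Main Result}\label{sec.main}

This section completes the proof of the classification. Its hypothesis holds for every connected matrix group and every connected solvable Lie group.

\begin{theorem}\label{thm.main}
Let $G$ be a connected Lie group whose Levi subgroups have finite centre, and let $S$ be a Lie semigroup in $G$ with group of units $H$. The following are equivalent:
\begin{enumerate}
\item $\dim G/H\leq2$ and $S/H$ is simply connected.
\item Every contractive representation of $S$ has an isometric dilation.
\item Every contractive representation of $S$ has a unitary dilation.
\item $S$ lifts to a covering group $G_S$ such that, for every action $\alpha$ of $G$ on a $C^*$-algebra $\cA$, the canonical map gives
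\[C^*_{env}(\cA\rtimes_\alpha S)=\cA\rtimes_\alpha G_S.\]
\end{enumerate}
\end{theorem}

We begin with a statement that involves no group. Let $\cM$ be a von Neumann algebra on $\cE$. A \emph{propagator} on a subset of $\R^2$ is a family of contractions $T_{yx}\in\cM$, for $x\leq y$, with $T_{zy}T_{yx}=T_{zx}$. Each $T_{xx}$ is then a projection. We put $k_{yx}=T_{yx}$ and $k_{xy}=T_{yx}^*$ for $x\leq y$, and $k_{yx}=0$ for incomparable points. A \emph{section} is a finitely supported function $p$ with $p(x)\in T_{xx}\cE$.

Suppose that $T$ is a propagator on all of $\R^2$. Let $(p_i)_{i\in I}$ be sections, with each point lying in only finitely many of their supports, and let $t_i$ be an upper bound of $\supp p_i$. Let $\cM$ act on the first factor of $\cE\otimes\ell^2(I)$, and let $P_i$ be the projection onto $\cE\otimes\delta_i$. Define
\[\Omega_x=\sum_ip_i(x)\otimes\delta_i,\qquad C_x=\bigcup\{[x,t_i]:p_i(x)\neq0\}.\]
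A \emph{symmetry} of these data consists of a product $\gamma$ of two increasing homeomorphisms of $\R$, a permutation $i\mapsto\gamma i$ of $I$ with $t_{\gamma i}=\gamma t_i$, and a unitary $U$ normalizing $\cM$, such that
\[UT_{yx}U^*=T_{\gamma y,\gamma x},\qquad UP_iU^*=P_{\gamma i},\qquad U\Omega_x=\Omega_{\gamma x}.\]

\begin{proposition}\label{prop.energy}
Suppose that
\begin{equation}\label{eq.orth}
\langle m\Omega_x,\Omega_y\rangle=0\quad\text{for all }m\in\cM\text{ and all incomparable }x,y.
\end{equation}
Then there are complex Borel measures $\mu_{xy}$ on $\R^2$ such that
\begin{enumerate}
\item $\sum_{x,y}c_x\overline{c_y}\,\mu_{xy}\geq0$ for every finitely supported scalar function $c$;
\item $\mu_{xy}(\R^2)=\langle k_{yx}\Omega_x,\Omega_y\rangle$;
\item $\mu_{xx}$ is supported on $C_x$;
\item $\gamma_*\mu_{xy}=\mu_{\gamma x,\gamma y}$ for every symmetry $\gamma$.
\end{enumerate}
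\end{proposition}

\begin{proof}
Say that $x$ is \emph{left of} $z$ if $u(x)\leq u(z)$ and $v(x)>v(z)$. Say that $x$ is \emph{right of} $z$ if $u(x)>u(z)$ and $v(x)\leq v(z)$. Let $N_z$ be the projection onto the closed span of
\[\cM\Omega_x\quad(x\text{ left of }z)\qquad\text{and}\qquad\cE\otimes\delta_i\quad(u(t_i)\leq u(z)).\]
It commutes with $\cM$, increases with $u(z)$, and decreases with $v(z)$. A point left of $z$ is incomparable with a point right of $z$. So \eqref{eq.orth} and the choice of $t_i$ give
\begin{equation}\label{eq.N}
N_z\Omega_x=\Omega_x\text{ if $x$ is left of }z,\qquad N_z\Omega_x=0\text{ if $x$ is right of }z.
\end{equation}
We have $N_zP_i=P_i$ if $u(z)\geq u(t_i)$. We have $N_zP_i=0$ if $u(z)<u(t_i)$ and $v(z)\geq v(t_i)$. In particular,
\begin{equation}\label{eq.P}
N_zP_i=P_iN_z\quad\text{whenever }v(z)\geq v(t_i).
\end{equation}

Fix $c$, and let $I_c$ be the finite set of $i$ for which $\supp p_i$ meets $\supp c$. Put
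\[s_z=\sum_{x\leq z}c_xT_{zx}\Omega_x,\qquad\Pi_v=1-\sum\{P_i:i\in I_c,\ v(t_i)<v\}.\]
For a horizontal or vertical segment $[z,z']$, define the flux
\[j[z,z']=\|(N_{z'}-N_z)\Pi_{v(z')}s_{z'}\|^2.\]
Replacing $I_c$ by $I$ does not change this number, so it is a Hermitian form in $c$.

Call a real number \emph{marked} if it is a coordinate of a point of $\supp c$ or of some $t_i$ with $i\in I_c$. A segment is \emph{short} if its varying coordinate takes no marked value between the endpoints. If $[z,z']$ is short, then by \eqref{eq.P} the projection $\Pi_{v(z')}$ commutes with $N_w$ for every $w\in[z,z']$.

\textbf{Claim 1}. The sums of $j$ over the partitions of a segment converge under refinement.

\textit{Proof of Claim 1}. Let $[z,z']$ be short, and let $w$ lie strictly between its endpoints. Then $\Pi_{v(w)}=\Pi_{v(z')}$. Suppose that $x\leq z'$ but $x\not\leq w$. Then $x$ is right of both $z$ and $w$ in the horizontal case, and left of both in the vertical case. By \eqref{eq.N},
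\[(N_w-N_z)s_{z'}=T_{z'w}(N_w-N_z)s_w.\]
The increments $N_w-N_z$ and $N_{z'}-N_w$ have orthogonal ranges, so $j[z,z']\leq j[z,w]+j[w,z']$. The sums therefore increase once all pieces are short. By orthogonality of the increments, they are then bounded by $(\sum_x|c_x|\,\|\Omega_x\|)^2$.

Denote the limit by $J$. It is a Hermitian form in $c$, and it is additive under subdivision of segments. Define also
\[\sigma_z=|c_z|^2\|\Omega_z\|^2+2\re\sum_{x<z}c_x\overline{c_z}\langle T_{zx}\Omega_x,\Omega_z\rangle,\]
where $x<z$ means $x\leq z$ and $x\neq z$. For a rectangle $D=(u_0,u_1]\times(v_0,v_1]$, put
\[Q_D(c)=\sum_{z\in D}\sigma_z+J(\mathrm{bottom})+J(\mathrm{left})-J(\mathrm{top})-J(\mathrm{right}).\]
This is additive under subdivision of $D$ by a grid.

\textbf{Claim 2}. $Q_D(c)\geq0$.

\textit{Proof of Claim 2}. First let all sides of $D$ be short. Index its corners $(u_a,v_b)$ by $ab$, and write $z=(u_1,v_1)$. No point of $\supp c$ other than $z$ lies in $D$, and $\Pi=\Pi_{v_1}$ commutes with all four $N_{ab}$. The projection $E=N_{10}-N_{01}$ has two orthogonal decompositions,
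\[E=(N_{11}-N_{01})+(N_{10}-N_{11})=(N_{10}-N_{00})+(N_{00}-N_{01}).\]
Write $s_{11}=s'+c_z\Omega_z$. We have $E\Omega_z=\Omega_z$ by \eqref{eq.N}, and $\Pi\Omega_z=\Omega_z$ by the choice of $t_i$. The first decomposition gives
\[j(\mathrm{top})+j(\mathrm{right})=\|E\Pi s_{11}\|^2=\|E\Pi s'\|^2+\sigma_z.\]
A point that contributes to $s'$ but not to $s_{10}$ is left of both bottom corners. A point that contributes to $s'$ but not to $s_{01}$ is right of both left corners. Hence
\begin{align*}
(N_{10}-N_{00})s'&=T_{11,10}(N_{10}-N_{00})s_{10},\\
(N_{00}-N_{01})s'&=T_{11,01}(N_{00}-N_{01})s_{01}.
\end{align*}
Since $\Pi\leq\Pi_{v_0}$, the second decomposition gives $\|E\Pi s'\|^2\leq j(\mathrm{bottom})+j(\mathrm{left})$. Therefore
\[j(\mathrm{top})+j(\mathrm{right})\leq j(\mathrm{bottom})+j(\mathrm{left})+\sigma_z.\]
For general $D$, add these inequalities over a grid with short sides. The interior terms cancel, and refining the grid proves the claim.

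The Riemann--Stieltjes integral against $Q_D(c)$ is thus a positive functional on $C_c(\R^2)$. It defines a positive measure that is a Hermitian form in $c$, and polarization defines $\mu_{xy}$. This gives (1). A symmetry preserves $j$, hence $J$ and $Q$, which gives (4).

If $j[z,z']\neq0$, there are $x\in\supp c$ and $i\in I$ with
\[p_i(x)\neq0,\qquad x\leq z',\qquad v(z')\leq v(t_i),\qquad (N_{z'}-N_z)P_i\neq0.\]
The last condition forces $u(z)<u(t_i)$, so the segment meets $[x,t_i]$. Thus $J$ vanishes on segments that miss the compact set $C=\bigcup_{x\in\supp c}C_x$. It follows that $Q_D(c)=0$ if $\overline D$ misses $C$. If the interior of $D$ contains $C$, then
\[Q_D(c)=\sum_z\sigma_z=\sum_{x,y}c_x\overline{c_y}\langle k_{yx}\Omega_x,\Omega_y\rangle.\]
These are (3) and (2).
\end{proof}

On a non-amenable group, a finitely supported positive definite function can have a negative sum. The next lemma shows that this cannot happen when the function is carried by compactly supported measures on the strip.

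\begin{lemma}\label{lm.average}
Let $O$ be the strip and $\Gamma$ a discrete subgroup of $L=\SLt$. Let $X\subset O$ be a finite union of free $\Gamma$-orbits, with set of representatives $F$. Let $(\mu_{xy})_{x,y\in X}$ be complex measures satisfying (1) and, for $\gamma\in\Gamma$, (4) of Proposition \ref{prop.energy}. Suppose that each $\mu_{xx}$ has compact support in $O$, and that for each $x$ we have $\mu_{xy}(O)=0$ for all but finitely many $y$. Then
\[\sum_{x\in F}\sum_{y\in X}\mu_{xy}(O)\geq0.\]
\end{lemma}

\begin{proof}
The stabilizer of $o\in O$ is a one-parameter group $a(t)$, which translates the hyperbolic plane along a geodesic at unit speed. Fix a point $b$ on this geodesic and a continuous section $\tau:O\to L$ of the orbit map. Choose $g_x\in L$ with $g_xo=x$ and $g_{\gamma x}=\gamma g_x$. There is a compact $C\subset O$ with $\supp\mu_{xx}\subset g_xC$ for all $x$. By positivity, $|\mu_{xy}|$ is supported on $g_xC\cap g_yC$ and is dominated by $\frac12(\mu_{xx}+\mu_{yy})$.

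For $\varepsilon>0$, the $\Gamma$-invariant kernel
\[\varphi(x,y)=e^{-\varepsilon\, d(g_xb,\,g_yb)}\]
is positive definite, because the hyperbolic distance $d$ is conditionally negative definite \cite{FH}.

For $z\in g_xC$, define $\beta_x(z)\in\R$ by
\[g_x\tau(g_x^{-1}z)=\tau(z)a(\beta_x(z)).\]
If $z\in g_xC\cap g_yC$, then $g_x^{-1}g_y\in\tau(C)\,a(\beta_y(z)-\beta_x(z))\,\tau(C)^{-1}$. This has two consequences. First, $d(g_xb,g_yb)\geq|\beta_x(z)-\beta_y(z)|-M_1$ for a constant $M_1$. Second, since $\Gamma$ is discrete, the number of $y$ with $\beta_y(z)$ in a given unit interval is bounded independently of $z$ and of the interval. So there is a constant $M_2$ with
\[\sum_{y:\,z\in g_yC}\varphi(x,y)\leq M_2\qquad(z\in g_xC).\]
By invariance, a sum over $F\times X$ can also be taken over $X\times F$. We obtain
\begin{equation}\label{eq.abs}
\sum_{x\in F,\,y\in X}\varphi(x,y)|\mu_{xy}|(O)\leq\sum_{x\in F,\,y\in X}\varphi(x,y)\mu_{xx}(g_yC)\leq M_2\sum_{x\in F}\mu_{xx}(O)<\infty.
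\end{equation}

For $R>0$, let $Y_x=g_x\tau(C)a([0,R])$, and define measures on $L$ by
\[\nu_{xy}(B)=\varphi(x,y)\int_O\int_\R1_{B\cap Y_x\cap Y_y}(\tau(z)a(t))\,dt\,d\mu_{xy}(z).\]
This family is positive definite by the Schur product theorem. It is $\Gamma$-equivariant because $dt$ is translation invariant. Choose a Borel set $\Delta\subset\bigcup_{x\in F}Y_x$ that meets each $\Gamma$-orbit in $\bigcup_{x\in X}Y_x$ exactly once. Only finitely many $Y_x$ meet the relatively compact set $\Delta$, and
\[\sum_{x\in F,\,y\in X}\nu_{xy}(L)=\sum_{x,y\in X}\nu_{xy}(\Delta)\geq0.\]
After division by $R$, the left side is
\[\sum_{x\in F,\,y\in X}\varphi(x,y)\int\max\Big\{0,\,1-\frac{|\beta_x-\beta_y|}{R}\Big\}\,d\mu_{xy}.\]
Let $R\to\infty$. By \eqref{eq.abs} and dominated convergence, $\sum_{x\in F,\,y\in X}\varphi(x,y)\mu_{xy}(O)\geq0$. This sum has finitely many nonzero terms, so we can let $\varepsilon\to0$.
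\end{proof}

\begin{proposition}\label{prop.isometric}
If $(G,S)$ is planar, every contractive covariant representation $(\pi,T)$ of $(\cA,S,\alpha)$ has an isometric dilation.
\end{proposition}

\begin{proof}
The group $H$ is the stabilizer of $o$, and $T|_H$ is unitary. For $x\in O$, let $\cH_x$ be the Hilbert space of pairs $[g,\xi]$ with $go=x$ and $\xi\in\cH$, where $[gh,\xi]=[g,T(h)\xi]$ for $h\in H$. On $\cE=\bigoplus_{x\in O}\cH_x$, define
\[u_g[g',\xi]=[gg',\xi],\qquad\widehat\pi(a)[g,\xi]=[g,\pi(\alpha_{g^{-1}}(a))\xi].\]
For $y=go$ and $x=gso$ with $s\in S$, define $T_{yx}:\cH_x\to\cH_y$ by $T_{yx}[gs,\xi]=[g,T(s)\xi]$, and extend it by zero to $\cE$. Let $G_1$ be the kernel of the action on $\R^2$, and let $\cM$ be the commutant of $\widehat\pi(\cA)\cup\{u_g:g\in G_1\}$. Then $(T_{yx})$ is a propagator on $O$ with values in $\cM$. Each $u_g$ normalizes $\cM$, and $u_gT_{yx}u_g^*=T_{gy,gx}$.

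Call a subset of $O$ \emph{bounded} if it has an upper bound in $O$. A \emph{kernel} on $X\subset O$ is a family $K_{yx}=K_{xy}^*\in T_{yy}\cM T_{xx}$, indexed by the bounded pairs in $X$. For a section $p$ whose support is a bounded subset of $X$, put
\[\omega_p(K)=\sum_{x,y}\langle K_{yx}p(x),p(y)\rangle.\]
A \emph{completion} is a kernel that agrees with $k$ on comparable pairs and satisfies $\omega_p(K)\geq0$ for all such $p$. The group $L=G/G_1$ translates kernels by $(gK)_{gy,gx}=u_gK_{yx}u_g^*$.

In case (A), let $\Gamma\subset L$ be trivial. In case (P), let $\Gamma\subset L=\SLt$ be the preimage of $\SL_2(\Z)$, which is a lattice. Let $X$ be the set of points of $O$ with trivial stabilizer in $\Gamma$. Its complement in $O$ is countable.

\textbf{Claim 1}. Suppose that $\omega=\sum_{l=1}^n\omega_{p_l}$ vanishes on every $\Gamma$-invariant kernel on $X$ that is zero on comparable pairs. Then $\omega(k)\geq0$.

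\textit{Proof of Claim 1}. Choose upper bounds $t_l\in O$ of $\supp p_l$, and lifts $\widehat\gamma\in G$ of the elements of $\Gamma$. For $i=(\gamma,l)$ in $I=\Gamma\times\{1,\dots,n\}$, put $p_i=u_{\widehat\gamma}p_l$ and $t_i=\gamma t_l$. Since $\Gamma$ acts freely on $X$, each point lies in finitely many supports.

We check \eqref{eq.orth}, which is trivial unless $\{x,y\}$ is a bounded pair in $X$. For such an incomparable pair and $m\in T_{yy}\cM T_{xx}$, let $K$ be the kernel whose only nonzero entries are $K_{yx}=m$ and $K_{xy}=m^*$. The sum $\sum_\gamma\gamma K$ is finite in each entry, invariant, and zero on comparable pairs. Hence
\[0=\omega\Big(\sum_\gamma\gamma K\Big)=\sum_{i\in I}\omega_{p_i}(K)=2\re\langle m\Omega_x,\Omega_y\rangle.\]
This proves \eqref{eq.orth}. Similarly, since $k$ is invariant,
\begin{equation}\label{eq.omega}
\omega(k)=\sum_{x\in F}\sum_y\langle k_{yx}\Omega_x,\Omega_y\rangle,
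\end{equation}
where $F$ represents the finitely many $\Gamma$-orbits that meet the supports.

Next we extend the propagator to $\R^2$. If $O$ is order convex, extend it by zero. Otherwise we are in case (A), and the supports lie in a finite sublattice $F'\subset O$. Let $r(z)$ be the join of $\min F'$ and the elements of $F'$ below $z$. Then $r$ is monotone and fixes $F'$, and we use the propagator $T_{r(y),r(x)}$.

Apply Proposition \ref{prop.energy}. In case (A), the right side of \eqref{eq.omega} is $\sum_{x,y\in F}\mu_{xy}(\R^2)\geq0$. In case (P), each $\gamma\in\Gamma$ is a symmetry, implemented by
\[U(\xi\otimes\delta_{(\gamma',l)})=u_{\widehat{\gamma\gamma'}}u_{\widehat{\gamma'}}^*\,\xi\otimes\delta_{(\gamma\gamma',l)}.\]
Indeed, the unitaries in this formula differ from $u_{\widehat\gamma}$ by elements of $u(G_1)$, which commute with $\cM$. Each $C_x$ is a compact subset of $O$ by order convexity. So Lemma \ref{lm.average}, applied to $\Gamma F$, shows that \eqref{eq.omega} is nonnegative.

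\textbf{Claim 2}. There is a $\Gamma$-invariant completion on $X$.

\textit{Proof of Claim 2}. Let $\cP$ be the convex cone generated by the functionals $\omega_p$, and let $\cV=\cP-\cP$. Let $\cV_0\subset\cV$ consist of the functionals that depend only on the entries at comparable pairs. Let $\cZ$ be the real span of the differences $\omega_{u_{\widehat\gamma}p}-\omega_p$.

If $\psi=\omega+\zeta\in\cV_0$, with $\omega\in\cP$ and $\zeta\in\cZ$, then $\psi$ and $\omega$ agree on invariant kernels. So $\psi(k)\geq0$ by Claim 1. Regard $p(x)$ as a section supported at $x$. If $\supp p$ has $n$ points, then
\[-\omega_p=-n\sum_x\omega_{p(x)}+\sum_{\{x,y\}}\omega_{p(x)-p(y)},\]
with the sums taken over $\supp p$. Hence $\cV=\cV_0+\cP$. By the M.~Riesz extension theorem, $\psi\mapsto\psi(k)$ extends from $\cV_0$ to a linear functional $\Lambda$ on $\cV$ that is nonnegative on $\cP+\cZ$.

On the sections supported in a finite bounded set, $p\mapsto\Lambda(\omega_p)$ is a positive Hermitian form. It equals $\|p\|^2$ when $p$ is supported at one point. So $\Lambda(\omega_p)=\omega_p(K)$ for uniquely determined contractions $K_{yx}:\cH_x\to\cH_y$. They lie in $\cM$, because $\omega_{wp}=\omega_p$ for every unitary $w\in\cM'$. Thus $K$ is a completion, and it is invariant because $\Lambda$ vanishes on $\cZ$.

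\textbf{Claim 3}. There is a $G$-invariant completion on $O$.

\textit{Proof of Claim 3}. In case (A), $X=O$ and $L$ is solvable. Average the translates of $K$ with an invariant mean on the discrete group $L$.

For case (P), and for later use, define operators $K[g,h]$ on $\cH$ by
\[\langle K[g,h]\xi,\eta\rangle=\langle K_{go,ho}[h,\xi],[g,\eta]\rangle.\]
Then $K[g,gs]=T(s)$. For finitely many $g$ lying over a bounded set, we can write $K[g,h]=V_g^*V_h$ with isometries $V_g$, and
\[\|V_{gs}\xi-V_g\xi\|^2=2\|\xi\|^2-2\re\langle T(s)\xi,\xi\rangle.\]
If $g'$ is near $g$, there are $s,s'\in S$ near $e$ with $gs=g's'$ and $gso\in X$. Also, a finite bounded set stays bounded when nearby points are added, since $O$ is open. It follows that $K[g,h]$ is weakly continuous on its domain.

So for each bounded pair $x,y\in O$, the entry $(gK)_{yx}$ is defined for almost every $g\Gamma\in L/\Gamma$, and it is weakly measurable. Integrating against the invariant probability measure on $L/\Gamma$ proves the claim.

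Now let $K$ be $G$-invariant. The set $So$ is bounded by $o$, so $K[s,t]$ is positive definite on $S$. Write $K[s,t]=V_s^*V_t$, where the ranges of the isometries $V_s:\cH\to\cK$ span a dense subspace, and identify $\cH$ with $V_e\cH$. Since $K[rs,rt]=K[s,t]$, the formula $V(r)V_s=V_{rs}$ defines an isometric representation of $S$. It satisfies $V_e^*V(s)V_e=T(s)$, and it is strongly continuous by Lemma \ref{lm.cont} applied to vectors of $\cH$. Since $K$ takes values in $\cM$, the formula
\[\rho(a)V_s=V_s\pi(\alpha_{s^{-1}}(a))\]
defines a nondegenerate $*$-representation extending $\pi$. Finally $V(r)\rho(a)=\rho(\alpha_r(a))V(r)$, so $(\rho,V)$ is the required dilation.
\end{proof}

\begin{lemma}\label{lm.extend}
If $(G,S)$ is planar, every unitary covariant representation $(\pi,T)$ of $(\cA,S,\alpha)$ extends to a unitary covariant representation of $(\cA,G,\alpha)$.
\end{lemma}

\begin{proof}
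In the notation above, each $T_{yx}:\cH_x\to\cH_y$ is unitary. Call a function $x\mapsto\xi(x)\in\cH_x$ \emph{flat} if, locally on $O$, it satisfies $\xi(y)=T_{yx}\xi(x)$ for $x\leq y$. Each point has a neighbourhood in $O$ of the form $[x,y]$. On it, the flat functions are exactly $z\mapsto T_{zx}\xi$ with $\xi\in\cH_x$. So flat functions form a locally constant sheaf. Since $O$ is simply connected, evaluation at $o$ identifies the global flat functions with $\cH$. Following staircases shows that they satisfy $\xi(y)=T_{yx}\xi(x)$ for all $x\leq y$.

The formula $(U(g)\xi)(gx)=u_g\xi(x)$ thus defines a unitary representation of $G$ on $\cH$. For $s\in S$,
\[(U(s)\xi)(o)=T_{o,so}u_s\xi(o)=T(s)\xi(o).\]
So $U$ extends $T$. It is continuous on $S^\circ$, hence everywhere. It is covariant because $S$ generates $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Proposition \ref{prop.envelope} with $\cA=\mathbb C$ shows that (4) implies (3), and (3) trivially implies (2). By Proposition \ref{prop.structure} and Corollary \ref{cor.negative}, (2) implies (1).

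Assume (1), and take $G_S$ from Proposition \ref{prop.structure}. Both $(G_S,S)$ and $(G_S,S^{-1})$ are planar. Starting from a contractive covariant representation $(\pi_0,T_0)$, apply Proposition \ref{prop.isometric} alternately to $S$ and, by taking adjoints, to $S^{-1}$. This gives successive dilations $(\pi_n,T_n)$ on $\cH_0\subset\cH_1\subset\cdots$, with $T_n$ isometric for odd $n$ and co-isometric for even $n>0$.

For $m\geq n$, the operator $T_m(s)$ extends $T_n(s)$ when $n$ is odd, and $T_m(s)^*$ extends $T_n(s)^*$ when $n>0$ is even. So the limit on $\overline{\bigcup_n\cH_n}$ is a unitary dilation of $(\pi_0,T_0)$. It extends to $G_S$ by Lemma \ref{lm.extend}, and Proposition \ref{prop.envelope} gives (4).
\end{proof}

\begin{remark}
Under the conditions of the theorem, unitary representations determine the norms of $\cA\rtimes_\alpha S$. So this algebra is also universal for isometric covariant representations, which is the continuous analogue of the algebra studied in \cite{Li}.

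The hypothesis on the Levi subgroups was used only in Proposition \ref{prop.structure}. Without it there are further semigroups with $\dim G/H=2$, whose cones contain elliptic directions of $\SLt$. We do not decide whether these have the dilation property.
\end{remark}

\section{Examples and Applications}\label{sec.ex}

\subsection{Totally nonnegative matrices}

Let $\SL_n^+$ be the semigroup of matrices in $\SL_n(\R)$ all of whose minors are nonnegative. By Loewner's theorem \cite{Loewner}, it is a Lie semigroup. Its cone consists of the traceless tridiagonal matrices with nonnegative off-diagonal entries. Hence $\dim G/H=n(n-1)$. For $n=2$, Example \ref{ex.sl2} identifies $S/H$ with a triangle and $G_S$ with $\SLt$.

\begin{corollary}
Every contractive representation of $\SL_2^+$ dilates to a unitary representation of $\SLt$, and
\[C^*_{env}(\mathbb C\rtimes\SL_2^+)=C^*(\SLt).\]
For $n\geq3$, some contractive representation of $\SL_n^+$ has no isometric dilation.
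\end{corollary}

In particular, every strongly continuous isometric representation of $\SL_2^+$ has a unitary extension. This does not follow from a direct limit, since two matrices that map the positive arc of the projective line to disjoint arcs have no common right multiple, and their transposes have no common left multiple.

\subsection{Convex cones}

A closed convex cone $S\subset\R^n$ with nonempty interior is a Lie semigroup, and $S/H$ is convex.

\begin{corollary}
Every contractive representation of $S$ has a unitary dilation if and only if $S$ is linearly isomorphic to $\R_+^d\times\R^{n-d}$ with $d\leq2$.
\end{corollary}

For instance, the forward light cone has the dilation property in one space dimension and in no higher one. The image of $\R_+^2$ in the cylinder $\R^2/\Z(1,-1)$ shows that simple connectedness cannot be omitted from Theorem \ref{thm.main}.

\subsection{The Weyl relation}

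\begin{corollary}
Let $\theta\in\R$, and let $T_1,T_2$ be strongly continuous one-parameter contraction semigroups on $\cH$ with
\[T_1(s)T_2(t)=e^{i\theta st}\,T_2(t)T_1(s)\qquad(s,t\geq0).\]
Then there are strongly continuous unitary groups $U_1,U_2$ satisfying the same relation, such that $T_1(s)T_2(t)=P_\cH U_1(s)U_2(t)|_\cH$ for $s,t\geq0$.
\end{corollary}

\begin{proof}
Let $G$ be the Heisenberg group, with
\[(s,t,r)(s',t',r')=(s+s',\,t+t',\,r+r'-s't),\]
and let $S=\{s\geq0,\ t\geq0\}$. Here $H$ is the centre, $S/H$ is a quadrant, and $G_S=G$. Dilate the representation $T(s,t,r)=e^{i\theta r}T_1(s)T_2(t)$ to a unitary representation $U$ of $G$. The centre acts by $e^{i\theta r}$ on $\cH$, and hence on the closed span of $U(G)\cH$. On this space, take $U_1(s)=U(s,0,0)$ and $U_2(t)=U(0,t,0)$.
\end{proof}

For $\theta=0$ this is the theorem of \cite{Slocinski, Ptak}. For $\theta\neq0$, the Stone--von Neumann theorem shows that every such pair is a compression of a multiple of the Schr\"odinger representation.

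\end{document}
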